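\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{SRB measures for contracting billiards in arbitrary polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every polygon and every nondecreasing contracting reflection law, we prove that almost every orbit either lies in the basin of an ergodic SRB measure or is statistically attracted to the orbits of period two. The ergodic SRB measures are finite in number for every rectangle and every such law, and for every polygon and all but countably many linear laws. Finiteness fails in general: every $C^2$ law with positive derivative admits a table with at most five sides and infinitely many ergodic SRB measures. For decreasing laws the dichotomy itself can fail.
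\end{abstract}

\maketitle

\section{Introduction}

In a planar billiard, a point particle travels along straight lines inside a table and changes direction at the boundary as dictated by a reflection law. If the table is a polygon and the law is specular, all Lyapunov exponents vanish. This paper concerns \emph{contracting} laws, for which the outgoing angle, measured from the normal, is the image of the incoming one under a contraction $f$ fixing $0$. A beam of parallel rays then becomes wider at each oblique collision, and one expects typical orbits to be described by Sinai--Ruelle--Bowen (SRB) measures. There are two obstacles. The vertices cut beams into pieces. Also, if the polygon has parallel sides facing each other, there is a set $\PP$ of parabolic orbits of period two, near which an orbit can stay for a very long time with almost no expansion.

Markarian, Pujals and Sambarino \cite{MPS} established a dominated splitting for these billiards. The equilateral triangle and the square were studied in \cite{AMS} and \cite{D12}. Del Magno, Lopes Dias, Duarte, Gaiv\~ao and Pinheiro \cite{D14} used the theory of Pesin and Sataev \cite{Pes,Sat} to construct SRB measures when $\PP=\emptyset$ and expansion exceeds the branching of the singularities. They verified this condition for generic polygons with strongly contracting laws; see also \cite{D15}. The strongest result known to us is due to the first four of these authors \cite{D18}: if $\PP=\emptyset$ and $f$ is a $C^2$ contraction with $f'>0$, then there are finitely many ergodic SRB measures, and their basins have full area. As they point out, this verifies the conjecture of Palis \cite{Pal} within this class of systems. The hypothesis $\PP=\emptyset$ is equivalent to uniform hyperbolicity. It excludes, for example, all rectangles and all regular polygons with an even number of sides.

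Here we make no assumption on the polygon, and we only require $f$ to be a nondecreasing Lipschitz contraction. It is natural to expect that $\PP$ and finitely many SRB measures always attract almost every orbit. We show that this is false, that it becomes true once a degenerate configuration is excluded, and that a weaker statement holds without exception. We do not study rates of mixing, which are treated in \cite{D18} for $\PP=\emptyset$.

The paper is arranged as follows. Section~\ref{sec:prelim} defines the billiard map and a Markov chain on beams. In Section~\ref{sec:hyp} we describe the orbits with zero exponent, and show that typical orbits with positive exponent often lie in wide beams.

Section~\ref{sec:srb} contains the main result, Theorem~\ref{thm:main}: \emph{in every polygon, almost every point lies in the basin of one of at most countably many ergodic SRB measures, or spends a fraction of time tending to one near $\PP$.} An SRB measure exists exactly when the points with positive upper exponent have positive area. This parallels the theorems of Burguet \cite{Bur} and of Buzzi, Crovisier and Sarig \cite{BCS} for $C^\infty$ surface diffeomorphisms, which do not apply to discontinuous maps. Our proof does not use Pesin theory. It is closer to Keller's use of Hofbauer's Markov extension for interval maps \cite{Kel}.

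In Section~\ref{sec:generic} we introduce parabolic connections. \emph{In their absence there are finitely many ergodic SRB measures, and almost every orbit is in one of their basins or converges to a trajectory of period two} (Theorem~\ref{thm:finite}). For every polygon this applies to $f(\theta)=\sigma\theta$ for all but countably many $\sigma\in(0,1)$ (Theorem~\ref{thm:linear}). In Section~\ref{sec:rect} we apply it to rectangles with an arbitrary law, and obtain the SRB measures whose existence was left open in \cite{D14}.

The last two sections show that these statements are sharp. In Section~\ref{sec:pent} we construct, for every $C^2$ law with $f'>0$, \emph{a table with infinitely many ergodic SRB measures}, and a table in which the basins of $\PP$ and of the SRB measures miss a set of positive area. Unlike the Lorenz-type examples of \cite{Vec}, these maps have finitely many singular curves. In Section~\ref{sec:decr} we show that monotonicity in the right direction is needed: for a suitable decreasing $C^\infty$ law, both Theorem~\ref{thm:main} and the statement of \cite{D18} on basins fail.

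\section{Preliminaries}\label{sec:prelim}

\subsection{Billiard map}
Let $P$ be a polygon bounded by a simple closed curve, with diameter $D$ and open sides $L_1,\dots,L_d$. Let $\mathbf t_i$ and $\mathbf n_i$ be the positive unit tangent and the inner unit normal of $L_i$. The phase space $M$ is the disjoint union of the rectangles $L_i\times(-\pi/2,\pi/2)$, and $\overline M$ is the disjoint union of their closures. A \emph{collision} $x=(s,\theta)$ on $L_i$ represents the ray leaving the point $q(x)$ of arclength parameter $s$ in the direction $\mathbf v=\cos\theta\,\mathbf n_i+\sin\theta\,\mathbf t_i$. Put $\mathbf e=\cos\theta\,\mathbf t_i-\sin\theta\,\mathbf n_i$. Sets on which $\theta$ is constant are called \emph{horizontal}.

Let $M_{ij}$ be the open set of collisions on $L_i$ whose ray first meets $\partial P$ in $L_j$. A horizontal line has only finitely many points outside $\bigcup M_{ij}$, namely those whose ray hits a vertex. For $x\in M_{ij}$, let $s_1$ be the point of arrival and $t$ the length of the flight. The angle of incidence is defined by $\mathbf v=-\cos\bar\theta\,\mathbf n_j+\sin\bar\theta\,\mathbf t_j$. We have
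\[
\bar\theta=\Delta_{ij}-\theta,\qquad \langle\mathbf t_j,\mathbf e\rangle=-\cos\bar\theta,
\]
where the constant $\Delta_{ij}$ vanishes exactly when $L_i$ and $L_j$ are parallel. Consider a second flight between the lines supporting $L_i$ and $L_j$, and mark its data with primes. Projecting on $\mathbf e'$ gives
\begin{equation}\label{eq:two}
(s_1-s_1')\cos\bar\theta'=-(s-s')\cos\theta'-t\sin(\theta-\theta').
\end{equation}
The billiard map with reflection law $f$ is $\Phi(s,\theta)=(s_1,f(\bar\theta))$.

\subsection{Contracting reflection laws}
Let $\RR$ be the set of $f\colon[-\pi/2,\pi/2]\to\Rr$ such that $f(0)=0$ and, for some $\lambda\in(0,1)$,
\[
0\le f(\theta')-f(\theta)\le\lambda(\theta'-\theta)\qquad\text{whenever }\theta\le\theta'.
\]
Except in Section~\ref{sec:decr}, we assume that $f\in\RR$. Set $D_0=D/\cos(\lambda\pi/2)$ and
\[
\rho(\theta)=\frac{\cos f(\theta)}{\cos\theta}\ge\frac{\cos\lambda\theta}{\cos\theta}\ge1 .
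\]

\subsection{Singular sets}
Let $J_{ij}(\theta)=\{s:(s,\theta)\in M_{ij}\}$.

\begin{lemma}\label{le:slice}
Let $|\theta|\le\lambda\pi/2$ and $J=J_{ij}(\theta)\ne\emptyset$. Then $J$ is an open interval of length at most $D_0\cos\bar\theta$. If $|\theta'|<\pi/2$ and
\[
|s'-s|+D_0|\theta'-\theta|<\dist(s,\Rr\setminus J),
\]
then $(s',\theta')\in M_{ij}$.
\end{lemma}

\begin{proof}
Two parallel flights from $L_i$ to $L_j$ span a trapezoid. The exterior of $P$ is connected and misses the boundary of this trapezoid, so the interior of the trapezoid is interior to $P$. Hence $J$ is an interval. Its image in $L_j$ has length $|J|\cos\theta/\cos\bar\theta\le D$. Choose $r$ strictly between the two sides of the displayed inequality. The ray of $(s',\theta')$ enters the trapezoid over $[s-r,s+r]$, and for a time $D$ its distance from the line of $(s,\theta)$ is less than $r\cos\theta$. So it leaves the trapezoid through $L_j$.
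\end{proof}

\subsection{Notation}
We discard the points whose orbit hits a vertex; there are countably many on each horizontal line. We write $x_k=\Phi^k(x)=(s_k,\theta_k)$ and $q_k=q(x_k)\in L_{i_k}$, so that $\theta_k=f(\bar\theta_k)$ for $k\geq1$. The sequence $(i_k)$ is the \emph{itinerary} of $x$. Flight number $k$ is the segment $q_kq_{k+1}$, of length $t_k$. Let
\[
\Lambda_n(x)=\prod_{k=1}^n\rho(\bar\theta_k),\qquad \chi(x)=\limsup_{n\to\infty}\frac1n\log\Lambda_n(x).
\]
By \eqref{eq:two}, $\partial s_n/\partial s_0=(-1)^n\alpha_n$, where
\[
\alpha_n=\prod_{k=0}^{n-1}\frac{\cos\theta_k}{\cos\bar\theta_{k+1}}=\frac{\cos\theta_0}{\cos\theta_n}\,\Lambda_n .
\]
Thus $\chi$ is the upper Lyapunov exponent in the horizontal direction.

\subsection{Beams}
A \emph{beam} is a set $W=I\times\{\theta\}$, where $I$ is a nonempty open interval in a side and $|\theta|\le\lambda\pi/2$. Its \emph{width} is $|W|=|I|\cos\theta$, and $m_W$ is the normalized length on $W$. The endpoints of $I$ and the angle $\theta$ make the set $\WW$ of beams a locally compact separable metric space. The sets $\{|W|\ge\delta\}$, $\delta>0$, are compact.

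The \emph{children} of $W$ are the nonempty sets $\Phi(W\cap M_{ij})$. They are beams, and there are at most $d$ of them. For $x\in W$, let $W_0=W$, and let $W_{n+1}$ be the child of $W_n$ containing $x_{n+1}$. A \emph{cylinder of order $n$} of $W$ is a nonempty set $Z$ of all the points of $W$ with given $i_0,\dots,i_n$. It is an open interval on which $\Lambda_n$ is constant, and $\Phi^n$ maps it affinely onto $W_n$. Therefore
\begin{equation}\label{eq:cyl}
m_W(Z)=\frac{|W_n|}{\Lambda_n|W|}.
\end{equation}
If $x$ has law $m_W$, then, given $W_0,\dots,W_n$, the point $x_n$ is uniformly distributed on $W_n$. So $(W_n)$ is a Markov chain, with transition operator
\[
Q\varphi(W)=\sum_j m_W(M_{ij})\,\varphi\big(\Phi(W\cap M_{ij})\big).
\]
The operator $Q$ preserves bounded continuous functions. Indeed, let $W^\nu\to W$. Since the sets $M_{ij}$ are open and cover all but finitely many points of $W$, the indicators of the intervals $W^\nu\cap M_{ij}$ converge for almost every $s$. Hence the weights converge, and so do the children whose limit weight is positive.

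\section{Hyperbolicity}\label{sec:hyp}

\subsection{Collisions between parallel sides}
A flight is \emph{parallel} if it joins parallel sides, and \emph{transverse} otherwise. A \emph{run} is a maximal string of consecutive parallel flights in a forward orbit. The set of points of period two is
\[
\PP=\bigcup_{\Delta_{ij}=0}J_{ij}(0)\times\{0\}.
\]
Along a run we have $\theta_{k+1}=f(-\theta_k)$ and $\mathbf t_{i_{k+1}}=-\mathbf t_{i_k}$. Hence
\begin{equation}\label{eq:run}
|\theta_{k+1}|\le\lambda|\theta_k|,\qquad \tan|\theta_{k+1}|\le\lambda\tan|\theta_k|,
\end{equation}
and the particle moves monotonically in the common direction of the sides. Denote by $S_k$ the smallest closed strip orthogonal to $L_{i_k}$ that contains $q_{k-1},q_k,q_{k+1}$.

\begin{lemma}\label{le:strip}
\begin{enumerate}
\item If $i_{k+1}\neq i_{k-1}$, then $S_k$ contains a vertex.
\item Among the collisions $x_k$ lying between two flights of a given run, all but at most $3d$ satisfy $i_{k+1}=i_{k-1}$ and $(s_k,0)\in\PP$.
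\end{enumerate}
\end{lemma}

\begin{proof}
If $S_k$ contains no vertex, then the sides meeting $S_k$ cross it completely and are pairwise disjoint. The two flights at $q_k$, and the normal ray from $q_k$, then end on the same side. This proves (1), and it gives the conclusion of (2) for such $k$. That conclusion is also clear if $\theta_{k-1}=0$. The indices with $\theta_{k-1}\ne0$ form an initial part of the run, along which the motion is strictly monotone. So each vertex belongs to at most three of the corresponding strips.
\end{proof}

A point is \emph{trapped} if its orbit has an infinite run. Let $T$ be the set of trapped points. By \eqref{eq:run} and Lemma~\ref{le:strip}, a trapped orbit has $\chi=0$ and converges to a trajectory of period two, possibly one that touches a vertex. We say that $x$ is \emph{statistically attracted to $\PP$} if, for every $\varepsilon>0$, the set $\{k:\dist(x_k,\PP)<\varepsilon\}$ has density one. The first assertion of the next lemma is essentially in \cite[Section~3]{D14}.

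\begin{lemma}\label{le:zero}
There is $\Lambda_*>1$ such that $\Lambda_n\ge\Lambda_*^{k-1}$ whenever $k$ of the first $n$ flights are transverse. If $\chi(x)=0$, then $x$ is statistically attracted to $\PP$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the smallest nonzero $|\Delta_{ij}|$. If flight $j\ge1$ is transverse, then $|\bar\theta_j|+|\bar\theta_{j+1}|\ge\Delta$, so
\[
\rho(\bar\theta_j)\rho(\bar\theta_{j+1})\ge\Lambda_*^2:=\inf_{|\theta|\ge\Delta/2}\rho(\theta)>1 .
\]
Each factor of $\Lambda_n$ occurs in at most two such products, which gives the first claim. If $\chi(x)=0$, the transverse flights therefore have density zero. By Lemma~\ref{le:strip} and \eqref{eq:run}, for each $N$ the indices with $(s_k,0)\in\PP$ and $|\theta_k|\le\lambda^N\pi/2$ have density one.
\end{proof}

\subsection{Growth of beams}
A cylinder of $W$ is \emph{outer} if it shares an endpoint with $W$, and \emph{inner} otherwise. The next lemma rests on the monotonicity that was used in \cite[Section~3]{D18} to bound branching numbers.

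\begin{lemma}\label{le:inner}
For all $m,R\ge1$ there is $\delta(m,R)>0$ with the following property. If $|W|<\delta(m,R)$ and $Z$ is an inner cylinder of $W$ of order $k\le m$ with $\Lambda_k\le R$, then $\Phi^k(Z)$ has only one child. Consequently, $W$ has at most $2dm$ cylinders of order $m$ with $\Lambda_m\le R$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $Z^\nu\subset W^\nu$ with $|W^\nu|\to0$. We may assume that $k$ and $i_0,\dots,i_k$ do not depend on $\nu$. Since $|W_j^\nu|\le R|W^\nu|$ for $j\le k$, we may also assume that each $W^\nu_j$ shrinks to a point $(s_j^*,\theta_j^*)\in\overline M$, and that $\varsigma(\theta_0^\nu-\theta_0^*)\ge0$ for a fixed sign $\varsigma$. The maps $\theta\mapsto f(\Delta_{ij}-\theta)$ are nonincreasing, so
\[
\varsigma(-1)^j(\theta_j^\nu-\theta_j^*)\ge0\qquad(0\le j\le k).
\]
The bound $\Lambda_k\le R$ gives $\cos\bar\theta_j^*>0$ for $1\le j\le k$.

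Define affine functions on the plane by $u_j(z)=\varsigma(-1)^j\langle z-q_j^*,\mathbf e_j^*\rangle$. For $\nu$ large, the trajectories of $Z^\nu$ and their limits at the endpoints of $Z^\nu$ have the following properties.
\begin{itemize}
\item[(a)] The function $u_j$ is nondecreasing along flight $j$, because its derivative is $\varsigma(-1)^j\sin(\theta_j^\nu-\theta_j^*)$.
\item[(b)] Every vertex $z$ on flight $j$ has $u_j(z)=0$. Indeed, $u_j$ tends to $0$ uniformly on these flights as $\nu\to\infty$, and there are finitely many vertices.
\item[(c)] For $j<k$ we have $u_{j+1}=\rho(\bar\theta^*_{j+1})\,u_j$ on the closure of $L_{i_{j+1}}$. Both functions vanish at $q^*_{j+1}$, and they have the same derivative along the side.
\end{itemize}
Since $Z^\nu$ is inner, the limit trajectory at each of its endpoints meets a vertex on some flight $j<k$. By (a)--(c), $u_k\ge0$ at both endpoints of the base of $W_k^\nu$. As $u_k$ is not constant on this base, it is positive on its interior. By (a) and (b), no ray of $W_k^\nu$ hits a vertex. So $W_k^\nu$ has one child, a contradiction.

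There are at most two outer cylinders of each order. By the first part, a cylinder of order $m$ with $\Lambda_m\le R$ coincides with a cylinder of some order $j\in\{1,\dots,m\}$ that lies in an outer cylinder of order $j-1$. There are at most $2dm$ of these.
\end{proof}

\begin{proposition}\label{pr:wide}
For every $\varepsilon>0$ there is $\delta>0$ such that, for every beam $W$ and $m_W$-almost every $x$ with $\chi(x)\ge\varepsilon$,
\[
\limsup_{n\to\infty}\frac1n\#\{k<n:|W_k|\ge\delta\}\ge\delta .
\]
\end{proposition}

\begin{proof}
Choose $m$ with $\log(2dm+1)\le m\varepsilon/4$, and let $\delta_0=\delta(m,d^{2m})$. The sum of $\Lambda_m^{-1/2}$ over the cylinders of order $m$ of a beam $V$ is at most $d^m$. If $|V|<\delta_0$, it is at most $2dm+1$ by Lemma~\ref{le:inner}. Let $N_n=\#\{k<n:|W_{km}|\ge\delta_0\}$. By \eqref{eq:cyl} and induction on $n$,
\[
\int\Lambda_{nm}^{1/2}d^{-mN_n}\,dm_W\le\frac D{|W|}\sum_Z\Lambda_{nm}^{-1/2}d^{-mN_n}\le\frac D{|W|}(2dm+1)^n,
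\]
where $Z$ ranges over the cylinders of order $nm$. By the Borel--Cantelli lemma, almost surely
\[
\tfrac12\log\Lambda_{nm}\le mN_n\log d+nm\varepsilon/4+2\log n
\]
for large $n$. Since $\Lambda_n$ is nondecreasing, $\chi(x)\ge\varepsilon$ then forces $\limsup N_n/n\ge\varepsilon/(4\log d)$. Take $\delta=\min\{\delta_0,\varepsilon/(4m\log d)\}$.
\end{proof}

\section{SRB measures for arbitrary polygons}\label{sec:srb}

For an invariant probability $\mu$ on $M$, put $\chi(\mu)=\int\log\Lambda_1\,d\mu$. The \emph{basin} $B(\mu)$ is the set of $x$ such that $\frac1n\sum_{k<n}\varphi(x_k)\to\int\varphi\,d\mu$ for all $\varphi\in C(\overline M)$.

\begin{defn}
An ergodic invariant probability $\mu$ on $M$ is an \emph{SRB measure} if $\chi(\mu)>0$ and its conditional measures on horizontal lines are absolutely continuous.
\end{defn}

This makes sense for all $f\in\RR$. For smooth embeddings it is the usual notion; see Remark~\ref{re:usual}.

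\subsection{Stationary measures}
A probability $\varpi$ on $\WW$ is \emph{stationary} if $\varpi Q=\varpi$. It is \emph{ergodic} if the chain with initial law $\varpi$ is an ergodic stationary process. We use the standard fact that every stationary probability is an average of ergodic ones \cite[Appendix]{Kif}.

\begin{lemma}\label{le:limit}
Let $\varpi_n$ be probabilities on $\WW$ such that $\varpi_n(Q\varphi-\varphi)\to0$ for all $\varphi\in C_c(\WW)$, and $\limsup\varpi_n\{|W|\ge\delta\}>0$ for some $\delta>0$. Then there is an ergodic stationary $\varpi$ such that $\limsup\varpi_n(U)>0$ for every open set $U$ meeting $\supp\varpi$.
\end{lemma}

\begin{proof}
A subsequence converges vaguely to a finite measure $\varpi'\ne0$. For $0\le\varphi\in C_c(\WW)$, the function $Q\varphi$ is continuous and nonnegative. Hence $\varpi'(Q\varphi)\le\lim\varpi_n(Q\varphi)=\varpi'(\varphi)$, the limit being along the subsequence. So $\varpi'Q\le\varpi'$. Equality holds because the total masses agree. Take an ergodic component of the normalization of $\varpi'$ that is carried by $\supp\varpi'$.
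\end{proof}

If $\varpi$ is stationary, then $\mu_\varpi=\int m_W\,d\varpi(W)$ is $\Phi$-invariant. Along an orbit, write $J_k=J_{i_ki_{k+1}}(\theta_k)$ and $r_k=\dist(s_k,\Rr\setminus J_k)$.

\begin{lemma}\label{le:typical}
Let $\varpi$ be ergodic and stationary, and let $\mu=\mu_\varpi$. For $\varpi$-almost every $W$ and $m_W$-almost every $x$, we have $\chi(x)=\chi(\mu)$ and $\inf_k\lambda^{-k/2}r_k>0$. If $\chi(\mu)>0$, then $\mu$ is an ergodic SRB measure, and almost every such $x$ lies in $B(\mu)$.
\end{lemma}

\begin{proof}
Choose $W$ with law $\varpi$, and then $x$ with law $m_W$. The process $(W_k,x_k)$ is stationary and $(W_k)$ is ergodic. So $\frac1n\log\Lambda_n\to\chi(\mu)\in[0,\infty]$ almost surely. Let $p_k$ be the probability of the transition from $W_k$ to $W_{k+1}$. A beam has at most $d$ children, so $0\le\Ee(-\log p_0)\le\log d$. By \eqref{eq:cyl},
\[
\log|W_n|-\log|W_0|=\log\Lambda_n+\sum_{k<n}\log p_k .
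\]
Hence $\frac1n\log|W_n|$ converges almost surely in $(-\infty,\infty]$. By stationarity it tends to $0$ in probability, so the limit is $0$. Given $W_k$, the point $x_k$ is uniform on $W_k$. Thus the event $r_k<k^{-2}|W_k|$ has probability at most $4dk^{-2}$, and the Borel--Cantelli lemma gives the bound on $r_k$.

If $\chi(\mu)>0$, the cylinders of $x$ almost surely shrink to $x$. Then $(\Phi,\mu)$ is a factor of the process $(W_k)$, so it is ergodic. Its horizontal conditional measures are averages of measures $m_W$, so they are absolutely continuous. The last claim is the ergodic theorem.
\end{proof}

\subsection{Nearby beams}
The next proposition replaces the absolute continuity of the stable lamination.

\begin{proposition}\label{pr:near}
Let $\varpi$ be ergodic and stationary, and let $\mu=\mu_\varpi$. There are $c>0$ and an open set $U\subset\WW$ meeting $\supp\varpi$ such that every $V\in U$ contains a set $E$ with $m_V(E)\ge c$ on which $\chi=\chi(\mu)$. If $\chi(\mu)>0$, then also $E\subset B(\mu)$.
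\end{proposition}

\begin{proof}
By Lemma~\ref{le:typical}, there are $W=I\times\{\theta_0\}\in\supp\varpi$, a compact set $K\subset W$ of length $|K|>0$, and $a>0$ such that the points of $K$ satisfy the conclusions of that lemma, with $r_k\ge a\lambda^{k/2}$ for all $k$. Let $U$ consist of the beams $V=I'\times\{\theta_0'\}$ on the same side whose endpoints and angle differ from those of $W$ by less than $\eta$. The constants $C$, and the choice of the small number $\eta$, will not depend on $x\in K$.

Fix $x\in K$, and define $\bar\theta'_{k+1}=\Delta_{i_ki_{k+1}}-\theta_k'$ and $\theta'_{k+1}=f(\bar\theta'_{k+1})$. Lemma~\ref{le:slice} gives $\cos\bar\theta_{k+1}\ge2a\lambda^{k/2}/D_0$. By induction, for small $\eta$ these angles are well defined, and
\[
|\theta_k'-\theta_k|\le\eta\lambda^k,\qquad\left|\frac{\cos\bar\theta'_{k+1}}{\cos\bar\theta_{k+1}}-1\right|\le C\eta\lambda^{k/2}.
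\]
So the products $\alpha_k'$ formed with the new angles satisfy
\begin{equation}\label{eq:dist}
1/2\le\alpha_k'/\alpha_k\le2\qquad(k\ge0).
\end{equation}

We look for points $s_k'$ on the lines supporting $L_{i_k}$ that are joined by flights with angles $\theta_k'$. By \eqref{eq:two}, the condition on $u_k=(s_k-s_k')\cos\theta_k'$ is
\[
u_k=-u_{k+1}/\rho(\bar\theta'_{k+1})-t_k\sin(\theta_k-\theta_k').
\]
Since $\rho\ge1$, iterating this relation gives a convergent series. It defines a solution with $|s_k-s_k'|\le C\eta\lambda^k$.

Let $J_k'=J_{i_ki_{k+1}}(\theta_k')$. If $z\in\frac12(J_k-s_k)$, then $s_k+z$ is at distance at least $r_k/2$ from $\Rr\setminus J_k$. For small $\eta$, Lemma~\ref{le:slice} gives $s_k'+z\in J_k'$. Thus
\[
J_k'-s_k'\supset\tfrac12(J_k-s_k),\qquad\text{and likewise}\qquad I'-s_0'\supset\tfrac12(I-s_0).
\]
In particular, $x'=(s_0',\theta_0')$ belongs to $V$, and its orbit is $(s_k',\theta_k')$. The cylinder $Z$ of order $n$ containing $x$ is given by
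\[
Z-s_0=(I-s_0)\cap\bigcap_{k<n}(-1)^k\alpha_k^{-1}(J_k-s_k).
\]
The same formula with primes describes the cylinder $Z'$ of $V$ with the same itinerary. By \eqref{eq:dist}, $Z'-s_0'\supset\frac14(Z-s_0)$.

Let $E_n$ be the union of the cylinders of order $n$ of $V$ whose itinerary occurs in $K$. These sets decrease and have length at least $|K|/4$. So $E=\bigcap E_n$ satisfies $m_V(E)\ge|K|/(4D)$. Finite itineraries are locally constant on the compact set $K$. Hence each $y\in E$ has the same infinite itinerary as some $x\in K$, and $\chi(y)=\chi(x)=\chi(\mu)$ by \eqref{eq:dist}. If this number is positive, the cylinders of $y$ shrink to a point, so $y=x'$. Then $y$ is forward asymptotic to $x$, and $y\in B(\mu)$.
\end{proof}

\subsection{Existence and basins}

\begin{theorem}\label{thm:main}
Let $P$ be any polygon, and let $f\in\RR$.
\begin{enumerate}
\item There are at most countably many ergodic SRB measures, and each has a basin of positive area. For every $\varepsilon>0$, only finitely many of them satisfy $\chi(\mu)\ge\varepsilon$.
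\item On every horizontal line, almost every point with $\chi>0$ lies in the basin of an ergodic SRB measure. Hence almost every point of $M$ lies in such a basin or is statistically attracted to $\PP$.
\item An ergodic SRB measure exists if and only if $\{\chi>0\}$ has positive area.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the set of measures $\mu_\varpi$ with $\varpi$ ergodic and stationary and $\chi(\mu_\varpi)>0$. By Proposition~\ref{pr:near} and Fubini's theorem, $B(\mu)\cap\{\chi>0\}$ has positive area for each $\mu\in\mathcal E$. Distinct measures have disjoint basins, so $\mathcal E$ is at most countable. Therefore
\[
A=\{\chi>0\}\setminus\bigcup_{\mu\in\mathcal E}B(\mu)
\]
is a Borel set, and $\Phi^{-1}(A)=A$.

Suppose that $m_W(A)>0$ for some beam $W$. By the strong law for bounded martingale differences and the separability of $C_c(\WW)$ in the uniform norm, almost every $x\in W$ satisfies
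\[
\frac1n\sum_{k<n}\big(\varphi(W_{k+1})-Q\varphi(W_k)\big)\to0\qquad\text{for all }\varphi\in C_c(\WW).
\]
Choose such an $x\in A$ that is a density point of $A\cap W$ and satisfies the conclusion of Proposition~\ref{pr:wide} for some $\delta>0$. Lemma~\ref{le:limit} applies to the empirical measures of the sequence $(W_k)$, and yields $\varpi$. Take $U$ and $c$ from Proposition~\ref{pr:near}. Then $W_k\in U$ for infinitely many $k$. Whether $\chi(\mu_\varpi)$ is zero or positive, the sets $E$ of that proposition miss $A$. So $m_{W_k}(A)\le1-c$ for these $k$. On the other hand, $m_{W_k}(A)$ is the proportion of $A$ in the cylinder of order $k$ containing $x$. These cylinders shrink to $x$, so $m_{W_k}(A)\to1$. This contradiction shows that $A$ is null in every beam. The image of a horizontal line is a finite union of beams, so (2) follows, using Lemma~\ref{le:zero}.

If $\mu$ is any ergodic SRB measure, then $B(\mu)\cap\{\chi>0\}$ has full $\mu$-measure, and so it has positive length in some horizontal line. Since $A$ is null in that line, $\mu\in\mathcal E$. This proves (3) and the first sentence of (1).

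Finally, suppose that $\mu_{\varpi_n}\in\mathcal E$ are distinct, with exponents at least $\varepsilon$. Proposition~\ref{pr:wide} and the ergodic theorem give $\varpi_n\{|W|\ge\delta\}\ge\delta$. Take $\varpi$ from Lemma~\ref{le:limit}, and $U$ from Proposition~\ref{pr:near}. For infinitely many $n$ we have $\varpi_n(U)>0$, so some $V\in U$ satisfies the conclusions of Lemma~\ref{le:typical} for $\varpi_n$. Looking at the set $E\subset V$, we get first $\chi(\mu_\varpi)=\chi(\mu_{\varpi_n})>0$ and then $\mu_\varpi=\mu_{\varpi_n}$. This is a contradiction.
\end{proof}

\begin{remark}\label{re:usual}
Let $f\in\RR$ be a $C^2$ embedding, and let $\mu_\varpi\in\mathcal E$. The derivative of $\Phi$ is triangular, and the second Lyapunov exponent is at most $\log\lambda<0$. Extend the process $(W_k,x_k)$ to negative times. Then $\Phi^{-n}(W_0)$ is an exponentially short interval in $W_{-n}$, so $W_0$ is a local unstable manifold of $x_0$. Thus $\mu_\varpi$ is hyperbolic and absolutely continuous along unstable manifolds. Conversely, unstable manifolds are horizontal, so an ergodic SRB measure in the usual sense is one in ours.
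\end{remark}

\section{Generic reflection laws}\label{sec:generic}

\subsection{Parabolic connections}
A beam near the boundary of $T$ can be cut into infinitely many pieces, one for each length of the next run. We show that this is harmless unless it can happen twice with bounded expansion in between.

\begin{defn}
The billiard has a \emph{parabolic connection} if there is $R$ with the following property. For every $N$, some orbit has two finite runs of at least $N$ flights, the first ending at $x_a$ and the second beginning at $x_b$, with $a<b$ and $\Lambda_b/\Lambda_a\le R$.
\end{defn}

Let $\tau_0=0$. Let $\tau_k$ be the index of the collision that ends the $k$th transverse flight, with $\tau_k=\infty$ if there is no such flight. The flights between the collisions $\tau_{k-1}$ and $\tau_k$ form the $k$th \emph{step}. A \emph{$k$-step cylinder} of $W$ is a cylinder $Z$ of some order $n$ on which $\tau_k=n$. We write $p(Z)=m_W(Z)$ and $\Lambda(Z)=\Lambda_n$. The next lemma is proved in the Appendix.

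\begin{lemma}\label{le:step}
There is $C_1\ge1$ such that, for every beam $W$,
\[
\sum_{Z\ 1\text{-step}}p(Z)^{1/2}\le C_1,\qquad\int_{\{\tau_1<\infty\}}\tau_1\,dm_W\le C_1|W|^{-1/2}.
\]
\end{lemma}

We deduce an expansion estimate with a fractional exponent, of the kind used in \cite{CZ}.

\begin{proposition}\label{pr:exp}
If there is no parabolic connection, then there are $k\ge1$ and $\delta>0$ such that every beam with $|W|<\delta$ satisfies
\[
\sum_{Z\ k\text{-step}}\big(p(Z)/\Lambda(Z)\big)^{1/2}\le\frac12 .
\]
\end{proposition}

\begin{proof}
Choose $k$ with $6k^3C_1^3\Lambda_*^{-(k-1)/2}\le1/4$, and set $R=16C_1^{2k}$. By Lemma~\ref{le:step} and induction, $\sum p(Z)^{1/2}\le C_1^k$. So the cylinders with $\Lambda(Z)>R$ contribute at most $1/4$. By hypothesis there is $N$ such that each remaining cylinder has at most one step of more than $N$ flights. Call such a step long. Let $\delta_1=\delta(kN,R)$ and $\delta=\delta_1/R$.

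We claim that if $|V|<\delta_1$ and $0\le j\le k$, then the $j$-step cylinders $Z$ of $V$ with $\Lambda(Z)\le R$ and no long step satisfy $\sum p(Z)^{1/2}\le2kC_1$. This is trivial for $j=0$. For $j\geq1$, Lemma~\ref{le:inner} shows that each such $Z$ coincides, for some $1\le i\le j$, with an $i$-step cylinder lying in an outer $(i-1)$-step cylinder. For each $i$ there are at most two of the latter. Lemma~\ref{le:step} now gives the claim.

Apply the claim before and after the long step, and Lemma~\ref{le:step} to the long step itself. This is legitimate, since all the beams involved have width at most $R|W|<\delta_1$. We obtain
\[
\sum_{\Lambda(Z)\le R}p(Z)^{1/2}\le2kC_1+k(2kC_1)^2C_1\le6k^3C_1^3 .
\]
As $\Lambda(Z)\ge\Lambda_*^{k-1}$, these cylinders also contribute at most $1/4$.
\end{proof}

\begin{theorem}\label{thm:finite}
Suppose that $f\in\RR$ and that there is no parabolic connection. Then there are finitely many ergodic SRB measures, possibly none. Almost every point of $M$ is trapped or lies in one of their basins.
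\end{theorem}

\begin{proof}
Fix a beam $W$, and let $\Ee$ denote integration against $m_W$. Put $Y_j=|W_{\tau_j}|^{-1/2}$ if $\tau_j<\infty$, and $Y_j=0$ otherwise. By \eqref{eq:cyl},
\[
\Ee Y_j=Y_0\sum_{Z\ j\text{-step}}\big(p(Z)/\Lambda(Z)\big)^{1/2}.
\]
So $\Ee Y_j\le C_1^jY_0$, and $\Ee Y_k\le Y_0/2+C_1^k\delta^{-1/2}$ with $k,\delta$ as in Proposition~\ref{pr:exp}. By the Markov property, $\limsup_j\Ee Y_j\le C_2$, where $C_2$ does not depend on $W$. Lemma~\ref{le:step} gives
\[
\int_{W\setminus T}\tau_j\,dm_W\le C_1\sum_{i<j}\Ee Y_i .
\]
Outside $T$, Lemma~\ref{le:zero} gives $\log\Lambda_*/\chi\le\liminf_j\tau_j/j$. By Fatou's lemma,
\[
\int_{W\setminus T}\frac{dm_W}{\chi}\le\frac{C_1C_2}{\log\Lambda_*}.
\]
In particular, $\chi>0$ almost everywhere outside $T$, and Theorem~\ref{thm:main}(2) gives the second assertion. If $\mu$ is an ergodic SRB measure, then $\mu\in\mathcal E$, so we can choose $W$ on which $\chi=\chi(\mu)>0$ almost everywhere. Then $m_W(T)=0$, and $\chi(\mu)\ge\log\Lambda_*/(C_1C_2)$. Finiteness follows from Theorem~\ref{thm:main}(1).
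\end{proof}

\begin{remark}
If $\PP=\emptyset$, then runs have at most $3d+1$ flights by Lemma~\ref{le:strip}. So Theorem~\ref{thm:finite} contains the statements of \cite{D18} on finiteness and basins, and extends them to laws that are neither smooth nor injective.
\end{remark}

\subsection{Linear laws}
The following lemma is also proved in the Appendix.

\begin{lemma}\label{le:mero}
Let $p\ne0$ be a real polynomial with $p(0)=0$. The function $G_p(\sigma)=\sum_{k\ge0}\tan(\sigma^kp(\sigma))$, which is meromorphic in the unit disc, has no meromorphic extension to a neighborhood of $1$.
\end{lemma}

\begin{theorem}\label{thm:linear}
Let $P$ be any polygon. For all but countably many $\sigma\in(0,1)$, the billiard with law $f(\theta)=\sigma\theta$ has no parabolic connection, and so it satisfies the conclusions of Theorem~\ref{thm:finite}.
\end{theorem}

\begin{proof}
Suppose there is a parabolic connection for $\sigma=\sigma_0$. Take orbits as in the definition, with $N\to\infty$, indexed so that the first run ends at $x_0$. By Lemma~\ref{le:zero}, the number of transverse flights between the two runs is bounded. Pass to a subsequence along which the length of each intermediate run is constant or tends to infinity. If the second case occurs, replace the second run by the first intermediate run of that kind. By a diagonal argument, the itineraries converge to a sequence $(i_k)_{k\ge0}$. By Lemma~\ref{le:strip}(2), from some index $b$ on this sequence alternates between two parallel sides. Let $h$ be the distance between their lines, and let $\xi$ be the linear coordinate in the direction $\mathbf t_{i_b}$.

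In each orbit, let $n>b$ be the first index with $i_{n+1}\ne i_{n-1}$. It exists because the second run is finite, and it tends to infinity with $N$. The strips $S_0$ and $S_n$ have widths tending to $0$. By Lemma~\ref{le:strip}(1) they contain vertices $z$ and $z'$, which we may assume fixed. So $x_0\to(s^*,0)$, where $s^*$ is the projection of $z$ on the line of $L_{i_0}$, and
\[
\xi(q_n)=\xi(q_b)+h\sum_{k=0}^{n-b-1}\tan(\sigma_0^k\theta_b)\longrightarrow\xi(z').
\]

Now follow $(s^*,0)$ through formal reflections, with law $\sigma\theta$, in the lines of $L_{i_1},\dots,L_{i_b}$. All the angles are polynomials in $\sigma$. The last one, $p(\sigma)$, vanishes at $0$ and has leading term $\pm\Delta_{i_0i_1}\sigma^b\ne0$. The coordinate $\xi$ of the last point is a function $\Xi(\sigma)$ that is meromorphic on $\mathbb C$, since its computation only involves divisions by $\cos\bar\theta_1,\dots,\cos\bar\theta_b$. These cosines do not vanish at $\sigma_0$, because the expansion up to time $b$ is bounded along our orbits. Since $|p(\sigma_0)|<\pi/2$, we can pass to the limit and get
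\[
\Xi(\sigma_0)+hG_p(\sigma_0)=\xi(z').
\]
By Lemma~\ref{le:mero}, this equation is not an identity in $\sigma$. So it has at most countably many solutions in the disc. It is determined by $z$, $z'$ and $i_0,\dots,i_{b+1}$, for which there are countably many choices.
\end{proof}

\section{Rectangles}\label{sec:rect}

\begin{corollary}\label{co:rect}
Suppose that any two sides of $P$ are parallel or orthogonal. Then the conclusions of Theorem~\ref{thm:finite} hold for every $f\in\RR$.
\end{corollary}

\begin{proof}
If a run of at least $N$ flights ends at $x_a$, then the next side is orthogonal to $L_{i_a}$. So $\cos\bar\theta_{a+1}=|\sin\theta_a|\le\lambda^N\pi/2$. Hence $\Lambda_{a+1}/\Lambda_a$ tends to infinity with $N$, and there is no parabolic connection.
\end{proof}

For rectangles, \cite[Section~8]{D14} gives conditions on $f$ under which a set of positive area is never trapped and contains a hyperbolic attractor. The existence of an SRB measure is reduced there to a branching estimate that is left unverified. By Corollary~\ref{co:rect}, this set is covered, up to zero area, by the basins of a finite nonempty family of ergodic SRB measures.

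\section{Pentagons and quadrilaterals}\label{sec:pent}

We show that both conclusions of Theorem~\ref{thm:finite} can fail when there is a parabolic connection. In this section $f\in\RR$ is $C^2$, with $f'>0$. Put $\sigma=f'(0)$ and $\kappa=\sigma^2$.

We use Cartesian coordinates $(\xi,y)$. The \emph{direction} $a$ of a ray is its angle with the vertical, counted positively if the ray moves to the right. Reflections in sides with inner normals $(\sin\beta,\cos\beta)$ and $(\sin\beta,-\cos\beta)$ are given, respectively, by
\begin{equation}\label{eq:refl}
a\mapsto\beta+f(a+\beta)\qquad\text{and}\qquad a\mapsto\beta-f(-a-\beta).
\end{equation}

\subsection{The tables}
In the strip $0\le y\le1$, a ray that arrives at $(\xi,1)$ with direction $a$ continues with directions $a_1=-f(-a)$, $a_2=f(a_1)$, and so on. Let
\[
g(a)=a_2,\qquad F(a)=\sum_{k\ge1}\tan a_k,\qquad X=\xi+F(a).
\]
Thus $X$ is the limit abscissa of the zigzag. The function $F$ is $C^1$ and increasing, $F'(0)=\sigma/(1-\sigma)$, and $(1-\lambda)F(a)\le\lambda\tan a$ for $a\ge0$.

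For small $\alpha\ge0$ and $\ell\in[1/2,1/\lambda]$, define $\phi,\psi,\beta$ by
\[
\phi=\alpha+f(\alpha),\qquad \ell\tan\psi+F(\psi)=\ell\tan\phi,\qquad \beta+f(\beta-\phi)=\psi .
\]
They depend continuously on $(\alpha,\ell)$ and vanish for $\alpha=0$. For $\alpha>0$ we have $\psi,\beta\in(0,\phi)$. Let
\[
O=(0,1),\qquad q=(-\ell\tan\phi,1-\ell),\qquad \xi_*=-F(\psi).
\]
Let $\mathcal L_1$ be the line through $O$ of slope $-\tan\alpha$, and $\mathcal L_2$ the line through $q$ of slope $-\tan\beta$. For $\alpha>0$, let $P_{\alpha,\ell}$ be the polygon whose consecutive sides lie on
\[
\{y=1\},\quad\mathcal L_1,\quad\{y=0\},\quad\{\xi=\xi_*\},\quad\mathcal L_2 .
\]
It is a pentagon, unless $(\xi_*,0)\in\mathcal L_2$, in which case it is a convex quadrilateral.

A vertical ray reflected by $\mathcal L_1$ at $O$ goes to $q$. It then arrives at $(\xi_*,1)$ with direction $\psi$, so that $X=0$. Both flights are inside $P_{\alpha,\ell}$. To see this, it suffices to check that the first one crosses $\xi=\xi_*$ above $y=0$, which holds because
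\[
\tan\phi-F(\psi)=\tan\psi-(1-1/\ell)F(\psi)\ge(1-\lambda)\tan\psi>0 .
\]

\subsection{The return map}
Take an upward ray aimed at $(u,1)$, with direction $\eta$. Reflect it in $\mathcal L_1$ and $\mathcal L_2$, and let $(X',a')$ describe its next arrival at $y=1$. For small $u,\eta>0$ this is a billiard trajectory. As $(u,\eta)\to0$,
\begin{equation}\label{eq:ret}
X'=Au+bF(\eta)+o(|u|+|\eta|),\qquad a'=\psi+O(\eta).
\end{equation}
The coefficients $A$ and $b$ are continuous in $(\alpha,\ell)$, including at $\alpha=0$, where the reflections in the two lines still make sense. For $\alpha=0$ we have $X'=u+F(\eta)+(\ell-1)(\tan\eta_1+\tan\eta_2)$, so
\begin{equation}\label{eq:Ab}
A=1,\qquad b=1+(\ell-1)(1-\kappa)\qquad\text{when }\alpha=0 .
\end{equation}
For $\alpha>0$, comparing widths gives $A=\rho(\alpha)\rho(\beta-\phi)/\cos\psi>1$.

Fix $\alpha>0$, and consider an arrival at $y=1$ with $(X,a)$ close to $(0,\psi)$ and $X>0$. The particle bounces between the horizontal sides. Let $j$ be the first index with $F(g^j(a))<X$. The $2j$th flight hits $\mathcal L_1$, with
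\[
\eta=g^j(a),\qquad u=X-F(\eta).
\]
After $2j+2$ flights the particle is back at $y=1$, with $(X',a')$ given by \eqref{eq:ret}.

\begin{lemma}\label{le:lorenz}
Let $w=(A-1)(1-\kappa)/(1+\kappa)$. If $1<A<3/2$ and $b=1-w$, then the billiard in $P_{\alpha,\ell}$ has infinitely many ergodic SRB measures.
\end{lemma}

\begin{proof}
Let $c_n=F(g^n(\psi))$, and consider
\[
U_n=\{(X,a):|X/c_n-1|<2w,\ |a-\psi|<\sqrt{c_n}\}.
\]
Since $g(a)=\kappa a+O(a^2)$, the functions $\kappa^{-n}g^n$ converge uniformly near $\psi$ to a positive continuous function. So $F(g^{n+i}(a))/c_n\to\kappa^i$ uniformly on $U_n$, for $i=-1,0,1$. We have $2w<1-\kappa$, and hence $\kappa<1-2w$ and $1+2w<1/\kappa$. Therefore $j\in\{n,n+1\}$ on $U_n$ when $n$ is large.

Write $z=X/c_n-1$ and $z'=X'/c_n-1$. If $j=n$, then $z\ge-o(1)$, and \eqref{eq:ret} gives $z'=Az-w+o(1)$. If $j=n+1$, then $z\le o(1)$ and
\[
z'=A(1+z-\kappa)+b\kappa-1+o(1)=Az+w+o(1).
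\]
In both cases $|z'|\le(2A-1)w+o(1)<2w$, while $a'-\psi=O(c_n)$. So $U_n$ is forward invariant under the return map for large $n$.

The orbits from $U_n$ hit $\mathcal L_1$ at intervals of $2n+2$ or $2n+4$ collisions. By Lemma~\ref{le:zero} they have $\chi>0$. By Theorem~\ref{thm:main}, one of them lies in the basin of an ergodic SRB measure $\mu_n$. The mass that $\mu_n$ gives to the collisions on $\mathcal L_1$ lies between $1/(2n+4)$ and $1/(2n+2)$. So infinitely many of the $\mu_n$ are distinct.
\end{proof}

\begin{theorem}\label{thm:pent}
Let $f\in\RR$ be $C^2$ with $f'>0$.
\begin{enumerate}
\item There is a polygon with at most five sides whose billiard has infinitely many ergodic SRB measures.
\item There is a pentagon with a nonempty open set of collisions, almost none of which lies in the basin of an ergodic SRB measure or satisfies $\dist(x_k,\PP)\to0$.
\end{enumerate}
\end{theorem}

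\begin{proof}
(1) By \eqref{eq:Ab}, for small $\alpha>0$ we have $1<A<3/2$ for all $\ell$. Moreover, $b-1+w$ is negative at $\ell=1/2$ and positive at $\ell=1/\lambda$. Choose $\ell$ where it vanishes, and apply Lemma~\ref{le:lorenz}.

(2) Let $\ell=1/2$. By \eqref{eq:Ab}, for small $\alpha>0$ we have $0<b<A$ and $A-\kappa(A-b)<1$. As $X\downarrow0$, we have $\kappa-o(1)\le F(\eta)/X<1$. So \eqref{eq:ret} gives
\[
b-o(1)\le\frac{X'}X=A-(A-b)\frac{F(\eta)}X+o(1)\le A-\kappa(A-b)+o(1),
\]
and $a'-\psi=O(X)$. For small $\varepsilon$, the set $\{0<X<\varepsilon^2,\ |a-\psi|<\varepsilon\}$ is therefore forward invariant, and $X$ tends to $0$ along its orbits. These orbits arrive at $y=1$ with direction close to $\psi\neq0$ infinitely often, so they do not converge to $\PP$. Their return times tend to infinity. Hence their empirical measures converge to the atomic measure on the vertical trajectory through $O$, which is not an SRB measure.
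\end{proof}

A triangle has no parallel sides, so at least four sides are needed in (1). Four suffice, and convexity is no obstruction.

\begin{theorem}
For every $\sigma\in(0,1)$ there are $C^\infty$ laws $f$, arbitrarily $C^1$-close to $\sigma\theta$, for which the billiard in some convex quadrilateral has infinitely many ergodic SRB measures.
\end{theorem}

\begin{proof}
Start with the law $\sigma\theta$. The height of $\mathcal L_2$ at $\xi_*$ is $1-\ell-\ell\tan\psi\tan\beta$. For small $\alpha$ it vanishes at some $\ell=\ell(\alpha)$, and $\ell(\alpha)\to1$ as $\alpha\to0$. Along this family, $A\to1$, $b\to1$ and $\psi/\alpha\to1-\sigma^2$.

Modify the law in a small neighborhood of $\alpha$, keeping $f(\alpha)$ and multiplying $f'(\alpha)$ by $(1-w)/b$. This factor tends to $1$, so the modification can be made $C^1$-small. The other arguments of $f$ that enter the return map are negative or less than $\psi<\alpha$. So the table and $A$ are unchanged, and so are $F$ and $g$ near $[0,\psi]$. For $u=0$ the ray leaves $O$ with direction $-\alpha-f(\alpha-\eta)$, so $b$ is proportional to $f'(\alpha)$. The new value of $b$ is therefore $1-w$, and Lemma~\ref{le:lorenz} applies.
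\end{proof}

\section{Decreasing reflection laws}\label{sec:decr}

Decreasing laws are allowed in \cite{D14}. They can refocus on a vertex the rays that leave it, and then the proof of Lemma~\ref{le:inner} breaks down. We use this to make cutting prevail over expansion, in the spirit of the piecewise expanding examples of Tsujii \cite{Tsu} and Buzzi \cite{Buz}.

\begin{theorem}
There are a polygon without parallel sides, a $C^\infty$ law with $f(0)=0$ and $-3/4<f'<-1/4$, and a nonempty open subset of $M$ that meets the basin of no probability measure on $M$.
\end{theorem}

\begin{proof}
\emph{The table.} We work in coordinates $(\xi,y)$ in which the true abscissa is $\varepsilon\xi$. A ray is now described by its slope $a=d\xi/|dy|$. Start with the law $f_0(\theta)=-\theta/2$. By \eqref{eq:refl}, as $\varepsilon\to0$, a side whose normal is tilted by $\varepsilon\beta$ becomes horizontal in these coordinates and acts by $a\mapsto a^+=(\beta-a)/2$. Moreover, $\bar\theta/\varepsilon\to\pm2(a+a^+)$. These limits hold in $C^1$.

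Take the rectangle $[-3,3]\times[-2,5]$ with the notch $(-\frac14,\frac14)\times(0,5]$ removed. For a small fixed $\gamma>0$, it contains the loop
\[
O=(0,0)\to Q_1=(1,-2)\to Q_2=(2,5)\to Q_3=(\gamma,-2)\to O,
\]
whose slopes are $\frac12,\frac17,-\frac{2-\gamma}7,-\frac\gamma2$. Consider the boundary segment $(0,\frac14)\times\{0\}$, and the boundary segments centered at $Q_1,Q_2,Q_3$ of half-lengths $3\gamma,3\gamma,\gamma/2$. Tilt them about $O,Q_1,Q_2,Q_3$, with
\[
\beta=1,\quad\tfrac{11}{14},\quad-\tfrac{3-2\gamma}7,\quad-\tfrac{2+6\gamma}7,
\]
respectively. In the limit $\varepsilon\to0$, a vertical ray at $O$ then follows the loop. Make the mirror construction for $\xi<0$. No two of these eight sides are parallel. Join them by polygonal arcs in general position, close to the original boundary. This gives a polygon without parallel sides, with a vertex at $O$.

Let $(u,a)$ denote the upward ray of slope $a$ aimed at $(u,0)$. If $0<|u|<\gamma/8$ and $|a|\le2\gamma$, it follows the right or the left loop according to the sign $\pm$ of $u$. The four flights have heights $2,7,7,2$, and
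\[
-\tfrac22+\tfrac74-\tfrac78+\tfrac2{16}=0 .
\]
So in the limit the return map is $(u,a)\mapsto(u,h_\pm(a))$, where $h_\pm(a)=a/16\mp\gamma/2$. Let $\Theta=[-\gamma,\gamma]$. The intervals $h_\pm(\Theta)$ are disjoint and interior to $\Theta$.

\emph{The law.} Let $g_\pm$ be $C^\infty$ functions on $[-2\gamma,2\gamma]$. We claim that if $\varepsilon$ and the $C^1$ norms of $g_\pm$ are below a fixed threshold, then there is a law as in the statement whose return map is exactly
\begin{equation}\label{eq:skew}
(u,a)\mapsto\big(A_\pm(a)u+g_\pm(a),\,h_\pm(a)\big),\qquad 0<A_\pm\le1.1,
\end{equation}
for $a\in\Theta$ and $0<\pm u<\gamma/8$.

Follow the ray $(0,a)$ around the right loop, with law $f_0$, until it reaches the side through $Q_2$. From there, send it to the point where the line of the ray $(g_+(a),h_+(a))$ meets the side through $Q_3$, and then along that line. This prescribes the angles of incidence and reflection on these two sides as smooth functions of $a\in[-2\gamma,2\gamma]$. After division by $\varepsilon$, they are $C^1$-close to the corresponding functions of the limit model. In that model the angles of incidence are nonconstant affine functions, and the angles of reflection are $-1/2$ times them. We have thus prescribed $f$ on two intervals, with $\varepsilon^{-1}f(\varepsilon\,\cdot)$ close to $f_0$ in $C^1$. Do the same for the left loop.

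For $\gamma=0$, the values of $|a+a^+|$ at the four reflections are $\frac12,\frac9{14},\frac17,\frac27$, and the mirror loop has the opposite angles of incidence. So for small $\gamma$ the eight ranges of $\bar\theta/\varepsilon$ are disjoint and avoid $0$. Using fixed cutoff functions of $\bar\theta/\varepsilon$, we keep the prescribed values for $a\in\Theta$, and set $f=f_0$ outside the four prescribed intervals. Parallel rays remain parallel, so the return map is affine in $u$, with slope close to $1$. This proves the claim.

\emph{The functions $g_\pm$.} Let $e_1e_2\cdots\in\{+,-,*\}^{\mathbb N}$ be the concatenation, for $j=2,3,\dots$, of the blocks
\[
(+)^j\,(-)\,(*\,-)^j .
\]
A word $\omega\in\{+,-\}^n$ is \emph{admissible} if $\omega_k=e_k$ whenever $e_k\ne*$. Let $w_1=1$. Put $w_{n+1}=0.55\,w_n$ if $e_{n+1}=*$, and $w_{n+1}=1.1\,w_n$ otherwise. Then $w_n^{1/n}\to1.1\cdot2^{-1/3}<1$. Let $I_n$ be $(0,w_n)$, $(-w_n,0)$ or $(-w_n,w_n)$, according as $e_n$ is $+$, $-$ or $*$. The length of $I_{n+1}$ is $1.1\,w_n$. So there are numbers $t_n^\pm$, with $|t_n^\pm|\le1.1\,w_n$, such that translation by $t^\pm_n$ maps $\pm(0,1.1\,w_n)$ onto $I_{n+1}$.

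Let $\omega$ be admissible of length $n$, where position $n$ lies in block $j+1$ and $j\ge3$. Let $\hat\omega=\omega_k\cdots\omega_n$ be the suffix that starts at the last symbol of block $j-1$, and put $H_{\hat\omega}=h_{\omega_n}\circ\dots\circ h_{\omega_k}$. This suffix has length $O(\sqrt n)$. It begins with $(-)(+)^j(-)$, a string that can occur at only one position in admissible words. So $\hat\omega$ determines $n$, and none of the words $\hat\omega$ is a proper suffix of another. The intervals $H_{\hat\omega}(\Theta)$ are therefore pairwise disjoint.

Take a $C^\infty$ function $\zeta$ supported in the interior of $\Theta$ and equal to $1$ on $h_+(\Theta)\cup h_-(\Theta)$. Define
\[
g_\pm=\sum_{n\ge n_0}t^\pm_{n+1}\sum_{\hat\omega}\zeta\circ H_{\hat\omega}^{-1},
\]
where the inner sum is over the distinct $\hat\omega$ arising from admissible words of length $n$. The $n$th term has $C^r$ norm at most $C_rw_{n+1}16^{Cr\sqrt n}$. Hence $g_\pm$ is $C^\infty$. Choose $n_0$ so large that the claim applies and $w_n<\gamma/8$ for $n\ge n_0$.

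\emph{Conclusion.} Let
\[
\Omega_n=I_{n+1}\times\bigcup_\omega h_{\omega_n}\circ\dots\circ h_{\omega_1}(\Theta),
\]
the union being over admissible words of length $n\ge n_0$. On $\Omega_n$ we have $g_\pm(a)=t_{n+1}^\pm$. So \eqref{eq:skew} maps $\Omega_n\setminus\{u=0\}$ into $\Omega_{n+1}$. Along every infinite orbit starting in the interior of $\Omega_{n_0}$, every fourth collision therefore tends to the vertex $O$. Any limit of the empirical measures of such an orbit gives mass at least $1/4$ to $\overline M\setminus M$.
\end{proof}

\appendix
\section{Proofs of two technical lemmas}

\begin{proof}[Proof of Lemma~\ref{le:step}]
We begin with an elementary estimate. Suppose that $0\le c_{j+1}\le\lambda^2c_j$, and cut an interval $I$ at the points of a translate of $\{0,c_0,c_1,\dots\}$. All pieces but at most two are full gaps, and a full gap has length $c_j-c_{j+1}\in[(1-\lambda^2)c_j,c_j]$. If $j_0$ indexes the first full gap in $I$, then gap $j$ has length at most $\lambda^{2(j-j_0)}|I|/(1-\lambda^2)$. So the pieces $I'$ satisfy
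\begin{equation}\label{eq:lac}
\sum(|I'|/|I|)^{1/2}\le C_0,
\end{equation}
where $C_0$ depends only on $\lambda$. If we cut successively by $2d$ such sets, the bound is $C_0^{2d}$.

For $x\in W=I\times\{\theta_0\}$, let $n(x)=1$ if the first flight is transverse. Otherwise, let $n(x)$ be the least $n\ge2$ with $i_n\ne i_{n-2}$, if there is one. Call the first $n(x)$ flights a stage. By Lemma~\ref{le:strip}(2), a finite step is a concatenation of at most $3d+1$ stages. Upper bounds for $\sum p^{1/2}$ multiply under concatenation. So it suffices to bound this sum, uniformly in $W$, over the cylinders of one stage. We may fix $i_1$, and assume that $L_{i_1}$ is parallel to $L_{i_0}$, their lines being at distance $h$.

Let $Z_n$ be the cylinder of order $n$, possibly empty, whose itinerary alternates between $i_0$ and $i_1$. At most $d$ cylinders have a stage of length $n$, and they lie in $Z_{n-1}\setminus Z_n$. So it is enough to bound $\sum_nm_W(Z_{n-1}\setminus Z_n)^{1/2}$. Consider the zigzags that start from $I$ and bounce between the two lines, ignoring the rest of $\partial P$. They are translates of each other. An endpoint of $Z_n$ inside $I$ is the starting point of a zigzag that meets a vertex $z$, say on flight $j$. Measure positions in the direction of the drift. This starting point is then a constant depending on $z$, plus the displacement that remains after meeting $z$, namely
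\[
c_j=h\Big(\upsilon\tan|\theta_j|+\sum_{k>j}\tan|\theta_k|\Big).
\]
Here $\upsilon\in[0,1]$ depends only on $z$ and on the parity of $j$. By \eqref{eq:run}, $c_{j+2}\le\lambda^2c_j$. So all these endpoints lie in $2d$ sets of the kind considered in \eqref{eq:lac}. Since the square root is subadditive, the sum is at most $C_0^{2d}$. This proves the first inequality.

Now let $Z$ be a $1$-step cylinder of order $n\ge2$. On $Z$, the strip $S_{n-1}$ contains a vertex by Lemma~\ref{le:strip}(1), and it has width at most $C\lambda^n$. The map $\Phi^{n-1}$ is an isometry on $Z$. Hence $p(Z)\le C'\lambda^n/|W|$, and after enlarging $C'$ this also holds for $n=1$. So $n\,p(Z)\le C''|W|^{-1/2}p(Z)^{1/2}$, and the second inequality follows from the first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:mero}]
Replacing $p$ by $\pm\sigma^jp$ changes $G_p$ only by a sign and by a function meromorphic on $\mathbb C$. So we may assume that $p(1)\ge0$, and that $p'(1)>p(1)$ if $p(1)>0$.

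Suppose that $p(1)>\pi/2$. On some interval $(1-\eta,1)$, all the functions $\sigma^kp(\sigma)$ have positive derivative. The poles of the terms of $G_p$ in this interval thus have negative residues, and cannot cancel. For large $k$, the equation $\sigma^kp(\sigma)=\pi/2$ has a solution there, and these solutions tend to $1$. So poles accumulate at $1$.

Suppose that $p(1)=\pi/2$. For some $j$ and all $\sigma<1$ close to $1$, we have $\sigma^j\le2p(\sigma)/\pi\le\sigma$. Since $\tan(\pi u/2)\asymp u/(1-u)$ on $(0,1)$,
\[
G_p(\sigma)\asymp\sum_{k\ge1}\frac{\sigma^k}{1-\sigma^k}\asymp\frac1{1-\sigma}\log\frac1{1-\sigma}\qquad(\sigma\uparrow1).
\]
A meromorphic function cannot grow at this rate.

Finally, suppose that $p(1)<\pi/2$. Then $|p|\le\gamma\pi/2$ near $1$, for some $\gamma<1$. Write $\tan z=\sum_{j\text{ odd}}a_jz^j$, where $a_j\asymp(2/\pi)^j$. Near $1$, inside the disc,
\[
G_p(\sigma)=\sum_{j\text{ odd}}\frac{a_j\,p(\sigma)^j}{1-\sigma^j}.
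\]
Let $\zeta=e^{2\pi i/m}$ with $m$ odd and large, so that $p(\zeta)\ne0$. As $|1-(t\zeta)^j|\ge1-t$ for $0<t<1$, dominated convergence gives
\[
\lim_{t\uparrow1}(1-t)G_p(t\zeta)=\sum_{j\text{ odd},\ m\mid j}\frac{a_j\,p(\zeta)^j}j=\frac{a_m\,p(\zeta)^m}m\big(1+O(\gamma^{2m})\big)\ne0 .
\]
A meromorphic extension would have poles at all these points, which accumulate at $1$.
\end{proof}

\end{document}
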